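\documentclass[11pt]{article}
\usepackage{amsmath,amsthm,amssymb}
\usepackage[margin=1in]{geometry}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{problem}[theorem]{Problem}
\newtheorem{claim}{Claim}
\newtheorem{observation}{Observation}

\begin{document}

\title{\bf The semistrong chromatic index of graphs with large maximum degree}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
A matching is \emph{semistrong} if each of its edges has an end of degree 1 in the subgraph induced by the covered vertices. The semistrong chromatic index $\chi'_{ss}(G)$ is the least number of semistrong matchings that partition $E(G)$. Lin and Lin proved that $\chi'_{ss}(G)\le\Delta^2-1$ for every connected graph $G\ne K_{\Delta,\Delta}$ with maximum degree $\Delta\ge3$, and asked whether $\Delta^2-\Delta+1$ colors suffice when $\Delta$ is large.

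We prove that they do. This bound is best possible. We also show that $(1-\varepsilon)\Delta^2$ colors suffice unless $G$ contains almost all edges of a copy of $K_{\Delta,\Delta}$.
\end{abstract}

\section{Introduction}

All graphs are finite and simple. We write $N(v)$ for the neighborhood of a vertex $v$. Two distinct edges are at distance 1 if they share an end, and at distance 2 if they are disjoint and joined by an edge. In either case we call them \emph{close}.

A \emph{strong edge coloring} gives different colors to close edges. Erd\H{o}s and Ne\v{s}et\v{r}il \cite{E} conjectured that $\frac54\Delta^2$ colors suffice for a graph with maximum degree $\Delta$. A recent preprint of Cheng and Wang \cite{CW} proves this for $\Delta\ge1275$.

Gy\'arf\'as and Hubenko \cite{GH} introduced a weaker notion. A matching $M$ is \emph{semistrong} if each edge of $M$ has an end whose only neighbor covered by $M$ is the other end. We call such an end a \emph{head}, and the other end a \emph{tail}. The \emph{semistrong chromatic index} $\chi'_{ss}(G)$ is the least number of colors in an edge coloring whose classes are semistrong matchings.

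Lu\v{z}ar, Mockov\v{c}iakov\'a and Sot\'ak \cite{LMS} proved that $\chi'_{ss}(G)\le\Delta^2$, with equality for $K_{\Delta,\Delta}$. Confirming their conjecture, Lin and Lin \cite{LL} showed that every other connected graph with $\Delta\ge3$ satisfies $\chi'_{ss}(G)\le\Delta^2-1$. To our knowledge this is the best general bound so far. Lin and Lin also considered two copies of $K_{\Delta-1,\Delta}$ joined by one edge between vertices of degree $\Delta-1$. This graph needs $\Delta^2-\Delta+1$ colors, and they asked whether it is extremal.

\begin{problem}[Lin and Lin \cite{LL}]\label{prob}
Is $\chi'_{ss}(G)\le\Delta^2-\Delta+1$ for every connected graph $G\neq K_{\Delta,\Delta}$ whose maximum degree $\Delta$ is large enough?
\end{problem}

We answer this question.

\begin{theorem}\label{main}
There is a constant $\Delta_0$ such that every connected graph $G\ne K_{\Delta,\Delta}$ with maximum degree $\Delta\ge\Delta_0$ satisfies $\chi'_{ss}(G)\le\Delta^2-\Delta+1$.
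\end{theorem}

By the example above, the bound is attained for every $\Delta\ge\Delta_0$. On the way we show that only nearly complete bipartite subgraphs can force about $\Delta^2$ colors.

\begin{theorem}\label{stability}
For every $\beta>0$ there is $\varepsilon>0$ such that the following holds for large $\Delta$. Let $G$ have maximum degree at most $\Delta$. If any two disjoint sets of at most $\Delta$ vertices are joined by fewer than $(1-\beta)\Delta^2$ edges, then $\chi'_{ss}(G)\le(1-\varepsilon)\Delta^2$.
\end{theorem}

\noindent{\bf Remark 1.} We do not compute $\Delta_0$, but it is at least 7. Replace each vertex of $C_7$ by three independent vertices. The resulting 6-regular graph has 63 edges and no semistrong matching of size 3, so it needs at least $32>6^2-6+1$ colors.

\medskip
\noindent{\bf Remark 2.} The exchange argument in Lemma~\ref{exchange} is essentially that of \cite{LMS}, and the sets $F(e)$ below come from \cite{LL}. Separating dense parts from sparse ones follows Reed \cite{R}. The saturation procedure in Lemma~\ref{partial} is modeled on the proof of the fractional version of Reed's conjecture in \cite{MR}. Hard-core distributions and local inequalities for them have been used in coloring by Kahn \cite{K} and by Davies, de Joannis de Verclos, Kang and Pirot \cite{DJKP}. Conditional estimates are combined with the lopsided local lemma in, for example, \cite{B,CW}.

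\medskip
Section~\ref{sec:special} removes a special case and reduces Theorem~\ref{main} to regular graphs. Section~\ref{sec:prelim} contains notation and counting lemmas. In Section~\ref{sec:sparse} we color a small share of the edges outside the dense parts with a strictly smaller share of the colors, which proves Theorem~\ref{stability}. Section~\ref{sec:dense} treats the dense parts, and Section~\ref{sec:summary} states what remains open.

\section{The proof of a special case}\label{sec:special}

Let $K^-$ be $K_{\Delta,\Delta}$ with one edge deleted, where $\Delta\ge4$.

\begin{lemma}\label{special}
Let $G$ have maximum degree at most $\Delta$ and contain no $K_{\Delta,\Delta}$. If $S$ is the vertex set of a copy of $K^-$, then every semistrong edge coloring of $G-S$ with $\Delta^2-\Delta+1$ colors extends to $G$.
\end{lemma}
\begin{proof}
Let $X,Y$ be the sides of the copy, with $a\in X$ and $b\in Y$ nonadjacent. At most two further edges, $aa'$ and $bb'$, meet $S$; ignore either one if it is absent. At most $\Delta(\Delta-1)$ colored edges meet $N(a')$. Give $aa'$ a color used on none of them, so that $a'$ is a head. Then treat $bb'$ in the same way.

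Split the edges of $G[S]$ at $a$ or $b$ into $\Delta-1$ pairs $\{ay,xb\}$. Give the pairs distinct colors that occur at neither $a'$ nor $b'$. Their heads are $a$ and $b$. There remain $(\Delta-1)^2$ edges and $(\Delta-1)^2+1$ colors. Color these edges differently, omitting the color of $aa'$. Each has a head in $Y$.
\end{proof}

A graph with maximum degree at most $\Delta$ is an induced subgraph of a $\Delta$-regular graph: repeatedly take two copies and join the two copies of each vertex of degree less than $\Delta$. No edge cut of $K^-$ is a matching, so this preserves the absence of $K^-$. By Lemma~\ref{special} and induction on the number of vertices, Theorem~\ref{main} follows from the next statement.

\begin{theorem}\label{reduced}
If $\Delta$ is large and $G$ is a $\Delta$-regular graph containing no $K^-$, then $\chi'_{ss}(G)\le\Delta^2-\Delta+1$.
\end{theorem}

\section{Preliminaries and notation}\label{sec:prelim}

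In this section and the next, $G$ is any graph with maximum degree at most $\Delta$. Put $D=\Delta^2$ and $\|S\|=|S|/D$. For $e=xy$ let $V_e=N(x)\cup N(y)$. Let $a(e,f)$ count the pairs $(u,v)$ of adjacent vertices with $u\in e$ and $v\in f$. Define
\[
F[e]=\{f:a(e,f)\ge2\},\qquad T(e)=\{f:a(e,f)=1\},\qquad s(e)=2-\|F[e]\|-\|T(e)\|,
\]
and $F(e)=F[e]\setminus\{e\}$. The edges close to $e$ are those of $F(e)\cup T(e)$. No semistrong matching contains both $e$ and an edge of $F(e)$. Since $\sum_fa(e,f)\le2D$, we have the following.

\begin{observation}\label{obs}
$\|F[e]\|\le\min\{1,s(e)\}$, and at most $s(e)D-|F[e]|$ edges $f$ have $a(e,f)\ge3$. Every edge with both ends in $V_e$ belongs to $F[e]$.
\end{observation}

\begin{lemma}\label{exchange}
A set of edges with at most $d$ edges at each vertex can be partitioned into $\Delta d$ semistrong matchings of $G$.
\end{lemma}
\begin{proof}
Maintain a partial coloring in which each edge $e$ shares its color with no edge of $F(e)$ and at most one edge of $T(e)$. Let $e$ be uncolored. The sum of $a(e,f)/2$ over colored edges $f$ is less than $\Delta d$. So some color occurs on no edge of $F(e)$ and on at most one edge $f\in T(e)$. Give $e$ this color, and uncolor $f$ if it is now close to two edges of its color. Either the number of colored edges grows, or it stays the same and the number of close monochromatic pairs drops. Hence the process ends with all edges colored.
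\end{proof}

For $K\subseteq E(G)$ and a vertex $u$, let $d_K(u)$ be the number of edges of $K$ at $u$, and let $K_u$ be the set of edges of $K$ inside $N(u)$.

\begin{lemma}\label{triangles}
Let $P$ count the pairs $(g,f)$ with $g\in K$ and $a(g,f)\ge3$. Then $\sum_ud_K(u)|K_u|\le\Delta\sqrt{2|K|P}$. The same bound holds for the number of pairs $(g,g')\in K^2$ with $g'\in F[g]$ and $g'\not\subseteq V_g$.
\end{lemma}
\begin{proof}
If $xy,xw\in K_u$, possibly with $y=w$, then $a(xy,uw)\ge3$. For each $u$ there are at least $4|K_u|^2/\Delta$ choices of $(x,y,w)$, and each pair of edges arises at most four times. Thus $\sum_u|K_u|^2\le\Delta P$. As $\sum_ud_K(u)^2\le2|K|\Delta$, Cauchy--Schwarz gives the first assertion. For a pair as in the second, $g\in K_u$ for an end $u$ of $g'$.
\end{proof}

Fix $0<\delta<1/100$. Call $K\subseteq E(G)$ \emph{$\delta$-dense} if $\|K\|\ge1-2\delta$ and at most $\delta D^2$ pairs $(g,g')\in K^2$ have $g'\notin F[g]$. A set with no $\delta$-dense subset is \emph{$\delta$-sparse}.

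\begin{lemma}\label{bipartite}
If $K$ is $\delta$-dense, then some two disjoint sets of at most $\Delta$ vertices are joined by at least $(1-12\sqrt\delta)D$ edges of $K$.
\end{lemma}
\begin{proof}
We have $|K|^2-\delta D^2\le\sum_{g\in K}|F[g]|\le|K|D$. Hence $\|K\|\le1+\delta$ and $P\le\sum_{g\in K}(2D-2|F[g]|)\le7\delta D^2$. By Lemma~\ref{triangles} and averaging, there is $g=xy\in K$ such that at most $10\sqrt\delta D$ edges of $K$ lie in $K_x\cup K_y$ or are not inside $V_g$. The others join $N(x)\setminus N(y)$ to $N(y)\setminus N(x)$.
\end{proof}

We now put weights on the edges. Let $\mu>0$ be small in terms of $\delta$, and let $\Delta$ be large in terms of $\mu$. The notation $o(\cdot)$ refers to $\mu\to0$ with $\delta$ fixed. Put $\ell=\ln(1/\mu)$ and
\[
\hat s_e=\min\{\max\{s(e),\mu^2\},1-\delta\},\qquad \varphi(t)=\min\{1,\ell^2\sqrt t\},\qquad q_e=\varphi(\hat s_e)/\hat s_e .
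\]
Thus $1\le q_e\le\ell^2/\mu$. Let $Q(S)=D^{-1}\sum_{e\in S}q_e$. A triple of distinct edges is \emph{free} if no two are close. Call $S$ \emph{loose} if the sum of $q_eq_fq_g/D^3$ over its ordered free triples is at least $\ell^{-4}Q(S)^3$.

By splitting $S$ dyadically, we find $S'\subseteq S$ and $\rho\le1$ such that $\rho/2<\hat s_e\le\rho$ on $S'$ and $Q(S')\ge Q(S)/(4\ell)$. Then
\begin{equation}\label{dyadic}
s(e)\le2\rho\ \text{ for }e\in S',\qquad \|S'\|\ge Q(S)\sqrt\rho/(6\ell^3).
\end{equation}
The weights on $S'$ differ by a factor of at most 2. So $S$ is loose whenever an absolute positive proportion of the triples of $S'$ are free.

\begin{lemma}\label{looseA}
If $Q(S)\ge\ell^{3.4}$, then $S$ is loose.
\end{lemma}
\begin{proof}
Orient the edges of $S'$ arbitrarily. In a sequence of distinct edges $e_i=t_ix_i$, each close pair $i<j$ satisfies one of the adjacencies $x_i\sim x_j$, $t_i\sim t_j$, $x_i\sim t_j$, $t_i\sim x_j$. By Ramsey's theorem, every sequence of a suitable constant length contains a free triple, or a triple whose three pairs satisfy the same adjacency.

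In a triple of the second kind, there is an edge $e$ such that $V_e$ contains an edge joining the other two. For example, for $x_i\sim x_j$ we have $x_2x_3\subseteq V_{e_1}$, and for $x_i\sim t_j$ we have $x_1t_3\subseteq V_{e_2}$. By Observation~\ref{obs} there are $O(|S'|\rho D\Delta^2)$ such triples, which is $o(|S'|^3)$ by \eqref{dyadic}. Averaging over sequences shows that a positive proportion of the triples are free.
\end{proof}

Next we show that much less weight suffices beside a set $K$ that nearly equals $F[g]$ for most of its edges $g$.

\begin{lemma}\label{looseB}
Suppose that $k=\|K\|\ge\ell^{-17}$, that at most $\mu^{0.4}D^2$ pairs $(g,g')\in K^2$ have $g'\notin F[g]$, and that
\begin{equation}\label{isolated}
\sum_{g\in K}\bigl(s(g)D-|F[g]\cap K|\bigr)\le\mu^{0.4}D^2 .
\end{equation}
Let $S$ be disjoint from $K$, with each edge of $S$ close to at least half of the edges of $K$. If $Q(S)\ge\ell^{-2}$, then $S$ is loose.
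\end{lemma}
\begin{proof}
By \eqref{isolated}, Observation~\ref{obs} and Lemma~\ref{triangles}, all but $O(\mu^{0.2}D^2)$ pairs $(g,g')\in K^2$ satisfy $g'\subseteq V_g$. Let $\pi$ be the probability measure $\pi(w)=d_K(w)/(2|K|)\le1/(2k\Delta)$. Let $W$ be the set of vertices lying in $V_g$ for at least $7/8$ of the edges $g\in K$. Then $\pi(W)=1-o(1)$.

Call a vertex $x$ \emph{strong} if $x\in V_g$ for at least a quarter of the edges $g\in K$. In that case $\pi(N(x))\ge1/8$. Two strong vertices, possibly equal, are \emph{linked} if their common neighborhood has measure at least $1/120$. They then have at least $k\Delta/65$ common neighbors in $W$. By inclusion--exclusion, any 16 strong vertices include two linked ones.

Write each $y\in S$ as $t_yx_y$ with $x_y$ strong. Let $\nu(y)$ count the strong vertices $x'\in V_y$ linked to $x_y$. Joining these to their common neighbors with $x_y$, we see that
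\begin{equation}\label{many}
V_y\text{ contains at least }\nu(y)k\Delta/130\text{ edges from strong vertices to }W.
\end{equation}
In particular $\nu(y)\le130s(y)\Delta/k$.

An edge from a strong vertex to $W$ belongs to $F[g]$ for at least $|K|/8$ edges $g\in K$. By \eqref{isolated}, at most $8\mu^{0.4}D/k$ such edges lie outside $K$. So if $\nu(y)\ge\mu^{0.1}\Delta$, then \eqref{many} gives $y\in F[g]\setminus K$ for at least $\mu^{0.11}D$ edges $g\in K$. By \eqref{isolated} again, there are at most $\mu^{0.29}D$ such edges $y$.

Take $S'$ and $\rho$ as in \eqref{dyadic}. If $\rho>\mu^{0.1}$, delete these edges from $S'$, which removes a proportion $o(1)$. If $\rho\le\mu^{0.1}$, use $\nu(y)\le260\rho\Delta/k$. In both cases $\nu^*=\max_{y\in S'}\nu(y)=o(\|S'\|\Delta)$.

At most $15\nu^*$ edges $y\in S'$ have the same $t_y$, since otherwise we could greedily choose 16 with pairwise unlinked strong ends. Call $(y,y')$ bad if $t_{y'}\in V_y$, or if $x_{y'}\in V_y$ and $x_{y'}$ is linked to $x_y$. There are at most $31\nu^*\Delta|S'|=o(|S'|^2)$ bad pairs. A sequence with no bad pair has no 16 pairwise close edges. If its length is a large enough constant, it has a free triple by Ramsey's theorem. Averaging finishes the proof.
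\end{proof}

\section{The proof of Theorem~\ref{stability}}\label{sec:sparse}

Let $U$ be a $\delta$-sparse set of edges, and put $\Lambda=\mu^{-2}$ and $\lambda=\ell^2\mu^{-3}$. Choose a semistrong matching $M\subseteq U$ with probability proportional to
\begin{equation}\label{gibbs}
\mu^{t(M)}\prod_{e\in M}\frac{\Lambda q_e}{D},
\end{equation}
where $t(M)$ is the number of close pairs in $M$. Given the status of all other edges, an edge lies in $M$ with probability at most $\lambda/D$. For an edge $v$ put
\[
\theta_v=\frac{\mu\varphi(\hat s_v)}{30},\qquad \gamma_v=\frac{\hat s_v}2+\frac{\delta\theta_v}8 .
\]
The next lemma says that either $v$ or the edges close to it are chosen unusually often.

\begin{lemma}\label{local}
Let $v\in U$, and condition on any value $M_0$ of $M\setminus(F[v]\cup T(v))$. Then
\[
(\tfrac32+\theta_v)\,\mathbb E|M\cap F(v)|+\mathbb E|M\cap T(v)|+\gamma_vD\,\mathbb P(v\in M)\ \ge\ 2+\theta_v-3\lambda/D .
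\]
\end{lemma}
\begin{proof}
Write $\theta=\theta_v$ and $\phi=\varphi(\hat s_v)\ge\ell^2\mu$. An \emph{extension} is a set $I\subseteq U\cap(F[v]\cup T(v))$ such that $M_0\cup I$ is semistrong. Its weight $w(I)$ is the weight \eqref{gibbs} of $M_0\cup I$ divided by that of $M_0$.

Let $K$ and $A$ consist of the edges of $U\cap F(v)$ and $U\cap T(v)$, respectively, that are close to no edge of $M_0$. Let $B$ consist of all other edges $y\ne v$ for which $\{y\}$ is an extension. Put
\[
\kappa=Q(K),\qquad\sigma=Q(A),\qquad x=\sum_{y\in B}w(\{y\}).
\]
Among extensions avoiding $v$, let $J$ be the total weight of those consisting of two edges of $T(v)$. Let $H$ be the total weight of all others with at least two edges.

The quantity $(\frac32+\theta)|I\cap F(v)|+|I\cap T(v)|-2-\theta$ is at least $1/2$ on the extensions counted by $H$. Its weighted sum over all extensions avoiding $v$ is therefore at least
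\[
-3-\tfrac12\Lambda\kappa-2\Lambda\sigma-2x-\theta J+\tfrac12H.
\]
The extensions containing $v$ have probability at most $\lambda/D$, and the quantity is at least $-3$ on them. They include $\{v\}$ and $\{v,b\}$ for $b\in A$, which have total weight $(\Lambda q_v+\mu\Lambda^2q_v\sigma)/D$. So it suffices to prove
\begin{equation}\label{goal}
3+\tfrac12\Lambda\kappa+2\Lambda\sigma+2x+\theta J\ \le\ \tfrac12\Lambda\phi+\tfrac12\mu\Lambda^2\phi\sigma+\frac{\delta\phi q_v}{240\mu}+\tfrac12H .
\end{equation}
Put $L=\ell^{3.5}$. For a set $S$, let $\Psi(S)$ be the sum of $q_gq_{g'}/D^2$ over the pairs $(g,g')\in S^2$ with $g'\notin F[g]$. Using $2q_gq_{g'}\le q_g^2+q_{g'}^2$ and $q_g\|F[g]\|\le2$, we get
\begin{equation}\label{amgm}
Q(S)^2-\Psi(S)\le\frac1D\sum_{g\in S}q_g^2\,\|F[g]\cap S\|\le2Q(S).
\end{equation}

\begin{claim}\label{c1}
If $B_0\subseteq B$ has weight $x_0\ge1/(2\ell\mu)$, then it has a subset $B'$ with $Q(B')\ge\mu x_0/10$ such that $H\ge x_0^{5/2}$ if $B'$ is loose. Moreover, $x>L/\mu$ implies $H\ge x^{5/2}$, and $\sigma>L$ implies $H\ge(\Lambda\sigma)^{5/2}$.
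\end{claim}
\begin{proof}
An edge $y\in B$ close to exactly $d$ edges of $M_0$ has weight $\mu^d\Lambda q_y/D$. Those with $d\ge3$ have total weight at most $2\ell^2$. Assign heads to the edges of $M_0$, choosing independently at random whenever both ends qualify. An edge of $B$ with $d\le2$ has no end adjacent to these heads with probability at least $1/4$. Hence, for some assignment and some $d\in\{1,2\}$, such edges form a set $B'\subseteq B_0$ of weight at least $x_0/10$. In particular $Q(B')\ge\mu x_0/10$.

Every free triple in $B'$ is an extension, and its weight is the product of the weights of its edges. If $B'$ is loose, then $H\ge\ell^{-4}(x_0/10)^3/6\ge x_0^{5/2}$. The last two assertions follow from Lemma~\ref{looseA}, applied to $B'$ and to $A$.
\end{proof}

\begin{claim}\label{c2}
$J\le4\Lambda^2\sigma+x^2+o(H)$.
\end{claim}
\begin{proof}
Pairs in $B$ contribute at most $x^2$. Pairs with one edge in each of $A$ and $B$ contribute at most $\Lambda\sigma x$. This is at most $\Lambda^2\sigma$ if $x\le\Lambda$, and otherwise at most $LH^{4/5}=o(H)$ by Claim~\ref{c1}. Close pairs in $A$ contribute at most $\mu\Lambda^2\sigma^2$. This is at most $\Lambda^2\sigma$ if $\sigma\le L$, and is $o(H)$ otherwise.

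The other pairs in $A$ contribute $\frac{\Lambda^2}{2D}\sum_{b\in A}q_bQ(A_b)$, where $A_b$ is the set of edges of $A\setminus\{b\}$ not close to $b$. The terms with $Q(A_b)\le4$ give at most $2\Lambda^2\sigma$. For the other terms, \eqref{amgm} gives $\Psi(A_b)\ge2Q(A_b)$. Each pair counted in $\Psi(A_b)$ forms an extension with $b$ that has at most one close pair. So these terms give $O(H/(\mu\Lambda))=o(H)$.
\end{proof}

\begin{claim}\label{c3}
$\Lambda\max\{\kappa-\phi,0\}=o(H)$.
\end{claim}
\begin{proof}
We have $H\ge\frac12\mu\Lambda^2\Psi(K)$. If $\|K\|\ge1-2\delta$, then $\Psi(K)>\delta$ because $U$ is $\delta$-sparse. Together with \eqref{amgm} this gives $\kappa\le4\Psi(K)/\delta$, so $\Lambda\kappa=o(H)$.

Otherwise, for $g\in K$ put $n_g=\|F[g]\cap K\|\le\min\{\hat s_g,\hat s_v\}$. Since $\varphi(t)/\sqrt t$ is nonincreasing,
\begin{equation}\label{ng}
q_gn_g\le\varphi(n_g)\sqrt{n_g/\hat s_g}\le\phi\sqrt{n_g/\hat s_g}\le\phi .
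\end{equation}
By \eqref{amgm}, $\kappa^2\le\phi\kappa+\Psi(K)$. Thus $\Lambda(\kappa-\phi)\le\Lambda\Psi(K)/\phi\le2H/\ell^2$.
\end{proof}

Note that $2\Lambda\sigma+4\theta\Lambda^2\sigma\le\frac12\mu\Lambda^2\phi\sigma$. By Claims~\ref{c2} and~\ref{c3}, inequality \eqref{goal} follows from
\begin{equation}\label{goal2}
3+2x+\theta x^2\ \le\ \frac{\delta\phi q_v}{240\mu}+\tfrac12\Lambda\max\{\phi-\kappa,0\}+\tfrac14H .
\end{equation}
If $x\le1/(\ell\mu)$, the first term on the right suffices, as $\phi q_v\ge1$. If $x>L/\mu$, the last term suffices by Claim~\ref{c1}. So assume $1/(\ell\mu)<x\le L/\mu$. If $\hat s_v\le\ell^{-16}$, then $\phi q_v=\ell^4$ and $q_v\ge\ell^{10}$, and the first term suffices again.

We may thus assume $\phi\ge\ell^{-6}$. The left side of \eqref{goal2} is $O(L^2/\mu)$, so we are done unless
\[
\kappa\ge(1-\sqrt\mu)\phi\qquad\text{and}\qquad\Psi(K)\le\sqrt\mu .
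\]
We check that $K$ then satisfies the hypotheses of Lemma~\ref{looseB}. The bound on $\Psi(K)$ gives the condition on pairs. It also gives $\|K\|<1-2\delta$, so \eqref{ng} holds and $\kappa\le2$. By \eqref{amgm} and \eqref{ng}, $\varphi(\|K\|)\ge\kappa-\sqrt\mu/\kappa\ge\phi/2$, whence $\|K\|\ge\ell^{-17}$. They also give
\[
\frac1D\sum_{g\in K}\frac\phi2(\hat s_g-n_g)\le\frac1D\sum_{g\in K}q_g(\phi-q_gn_g)\le\kappa(\phi-\kappa)+\Psi(K)\le3\sqrt\mu .
\]
As $n_g<1-2\delta$, we have $s(g)-n_g\le2(\hat s_g-n_g)/\delta$, and \eqref{isolated} follows.

Let $B_0$ be the set of edges of $B$ close to at least half of $K$. If $B_0$ has weight at least $x/2$, then Claim~\ref{c1} and Lemma~\ref{looseB} give $H\ge(x/2)^{5/2}$. Otherwise, pairing each $y\in B\setminus B_0$ with the edges of $K$ not close to it gives $H\ge x\Lambda\|K\|/4$. Either bound implies \eqref{goal2}.
\end{proof}

We turn this inequality into a partial coloring. Put $\varepsilon=\delta\mu^2/24$. We will use
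\begin{equation}\label{budget}
(\tfrac32+\theta_v)\|F(v)\|+\|T(v)\|+\gamma_v\le(1-2\varepsilon)(2+\theta_v).
\end{equation}
Indeed, by Observation~\ref{obs} the left side is at most $2+\theta_v\|F(v)\|+\delta\theta_v/8+(\hat s_v-s(v))/2$. If $s(v)\le1-\delta/2$, then $\|F(v)\|\le1-\delta/2$ and $\hat s_v-s(v)\le\mu^2=o(\theta_v)$. Otherwise $\hat s_v-s(v)<-\delta/2$. In both cases the left side is at most $2+\theta_v-\delta\theta_v/4$, which gives \eqref{budget}.

Call a set of edges \emph{local} if its diameter in the line graph is at most 20.

\begin{lemma}\label{partial}
Fix $0<\eta\le\varepsilon/(20\lambda^2)$, and let $\Delta$ be large. Let $E'$ be $\delta$-sparse. Let $\Gamma$ be a graph on $E'$, of maximum degree at most $\Delta^{3/2}$, whose edges are local pairs. Let $\mathcal S$ be a family of local sets that includes the star of every vertex and covers each edge at most ten times. Then part of $E'$ can be colored with at most $(1-\varepsilon)\eta D$ colors so that
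\begin{itemize}
\item each color class is a semistrong matching and is independent in $\Gamma$;
\item each vertex meets at most $(1-\eta+\varepsilon\eta/2)\Delta$ uncolored edges of $E'$;
\item each $S\in\mathcal S$ has at most $2\lambda\eta\max\{|S|,\Delta\}$ colored edges.
\end{itemize}
\end{lemma}
\begin{proof}
Fix $\tau\le\varepsilon\eta/\lambda$ such that $(1-\varepsilon)\eta/\tau$ is an integer, and perform that many rounds. In each round we choose $n=\lfloor\tau D\rfloor$ semistrong matchings inside a set $U\subseteq E'$.

For such a matching $M$ and $e\in U$, let $\iota_e(M)$ be the probability that a matching drawn from \eqref{gibbs} contains $e$, given that it agrees with $M$ outside $F[e]\cup T(e)$. Put $\iota_e(M)=0$ for $e\notin U$. Then $\iota_e(M)\le\lambda/D$, and it depends only on the part of $M$ within bounded distance of $e$. The \emph{load} of $e$ is the sum of $\iota_e(M)$ over all matchings chosen so far. At the start of a round, $U$ is the set of edges of $E'$ with load less than $\eta$. So no load ever exceeds $\eta+\lambda\tau\le(1+\varepsilon)\eta$.

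An occurrence of an edge in a matching is \emph{spoiled} if the edge occurs in an earlier matching, or if this matching contains one of its $\Gamma$-neighbors. We require the following in each round, where sums and counts are over the matchings of that round.
\begin{itemize}
\item[(a)] For each $v\in U$, we have $\sum_MX_v(M)\ge(2+\theta_v)n-\Delta^{1.9}$, where
\[
X_v=(\tfrac32+\theta_v)\sum_{f\in F(v)}\iota_f+\sum_{f\in T(v)}\iota_f+\gamma_vD\,\iota_v.
\]
\item[(b)] The edges at each vertex $z$ occur at least $\sum_M\sum_{e\ni z}\iota_e(M)-\Delta^{0.9}$ times.
\item[(c)] The edges of each $S\in\mathcal S$ occur at most $2\lambda\tau\max\{|S|,\Delta\}$ times.
\item[(d)] At each vertex there are at most $4\lambda^2\eta\tau\Delta$ spoiled occurrences.
\end{itemize}

Draw the $n$ matchings independently from \eqref{gibbs}. Each requirement is determined inside a ball of bounded radius. Condition on all the matchings outside that ball. They remain independent, and $\mathbb E\iota_e=\mathbb P(e\in M)$ for the edges involved.

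The variables $X_v$ are bounded by a constant, and Lemma~\ref{local} bounds their means from below. The differences in (b) are bounded, with mean zero and variance $O(\lambda/\Delta)$. The counts in (c) are dominated by binomial variables with success probability $\lambda/D$. While (c) holds at $z$, the next matching has a spoiled occurrence at $z$ with probability at most
\[
2\lambda\eta\Delta\cdot\lambda/D+\Delta^{5/2}(\lambda/D)^2\le3\lambda^2\eta/\Delta.
\]
By the Bernstein and Chernoff inequalities, each requirement fails with conditional probability at most $\exp(-\sqrt\Delta)$. Each ball meets $\Delta^{O(1)}$ others. The lopsided local lemma \cite{ES} therefore gives matchings satisfying all the requirements.

Let $m\le(1-\varepsilon)\eta D$ be the total number of matchings. If some $v$ belonged to $U$ in every round, then (a) and \eqref{budget} would give $m\le(1-2\varepsilon)(1+\varepsilon)\eta D+O(\Delta^{1.9}/\tau)$, which is false for large $\Delta$. So every edge of $E'$ ends with load at least $\eta$. Delete the spoiled occurrences and use the matchings as color classes. By (b) and (d), each vertex $z$ meets at least $\eta\,d_{E'}(z)-\varepsilon\eta\Delta/2$ colored edges. The lemma follows.
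\end{proof}

\begin{proof}[Proof of Theorem~\ref{stability}]
Choose $\delta$ with $12\sqrt\delta\le\beta$. By Lemma~\ref{bipartite}, $E(G)$ is $\delta$-sparse. Apply Lemma~\ref{partial}, and color the remaining edges with new colors by Lemma~\ref{exchange}. At most $(1-\varepsilon\eta/2)D$ colors are used.
\end{proof}

\section{The proof of Theorem~\ref{reduced}}\label{sec:dense}

Let $G$ be $\Delta$-regular with no $K^-$. Choose constants
\[
1\gg\alpha\gg\beta\gg\delta\gg\mu\gg\eta\gg1/\Delta,
\]
each small in terms of those before it. Constants in $O(\cdot)$ are absolute. The colors are $0,1,\dots,D-\Delta$. Color 0 is used only where this is stated.

The idea is to color the nearly complete bipartite subgraphs last. While coloring the rest of $G$, we make sure that enough colors stay usable inside each of them.

\subsection{Blocks}

A \emph{block} is a pair of disjoint vertex sets $X,Y$, its \emph{sides}, such that
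\begin{itemize}
\item each vertex of a side has at least $(1-\alpha)\Delta$ neighbors in the other side;
\item each vertex outside $X\cup Y$ has fewer than $(1-\alpha)\Delta$ neighbors in each side;
\item $|X|$ and $|Y|$ are within $\beta\Delta$ of $\Delta$, and at most $\beta D$ pairs in $X\times Y$ are nonadjacent.
\end{itemize}
Fix a maximal family of vertex-disjoint blocks. If a member contains $K_{\Delta-1,\Delta}$ between its sides, replace it by this subgraph, with $|X|=\Delta-1$ and $|Y|=\Delta$. We call the result a \emph{critical block}, although it may fail the second condition. The other members are \emph{ordinary}. An ordinary block is \emph{square} if the edges between its sides form $K_{\Delta-1,\Delta-1}$.

The edges between the sides of a block are its \emph{inner} edges, and the other edges meeting it are its \emph{external} edges. A \emph{bridge} is an external edge with both ends in blocks, possibly the same block. Vertices and edges meeting no block are \emph{outer}. An outer vertex is \emph{busy} if it has at least $10\alpha\Delta$ neighbors in blocks. Let $E'$ be the set of edges that are not inner and meet no critical block.

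\begin{claim}
$E'$ is $\delta$-sparse.
\end{claim}
\begin{proof}
Suppose $K\subseteq E'$ is $\delta$-dense, and take the two sets given by Lemma~\ref{bipartite}. Repeatedly delete a vertex with fewer than $(1-\alpha)\Delta$ neighbors in the other set. Each deletion removes at least $\alpha\Delta/2$ nonadjacent pairs, so there are $O(\sqrt\delta\Delta/\alpha)$ deletions. Then repeatedly add to either set an outside vertex with at least $(1-\alpha)\Delta$ neighbors in the other. Each addition lowers the number of edges leaving the union by at least $(1-2\alpha)\Delta$, so there are $O(\sqrt\delta\Delta/\alpha)$ additions.

We obtain a block, all but $\beta D$ of whose inner edges lie in $K$. It shares a vertex with a member of the original family. By the first condition, corresponding sides then share at least $(1-2\alpha)\Delta$ vertices. So $K$ contains an inner edge of that member, even after its possible replacement. This is a contradiction.
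\end{proof}

\noindent{\bf Ordinary blocks.} Let $(X,Y)$ be ordinary. Put $p=\Delta-|X|$ and $q=\Delta-|Y|$. Let $b_X$ and $b_Y$ count the incidences of external edges with $X$ and with $Y$, and put $b=b_X+b_Y$. Take a largest family of at most $\lceil\beta\Delta/\alpha\rceil$ disjoint nonadjacent pairs $(x_i,y_i)\in X\times Y$. Let $\nu$ be its size, and put $u=p+q+\nu\le2\beta\Delta/\alpha$.

If the size limit is not reached, K\"onig's theorem shows that deleting $\nu$ vertices leaves a complete bipartite graph. Its sides have at most $\Delta$ vertices each and at most $2\Delta-2$ together. Thus $u\ge2$ and $p,q\le u$, and the number $\bar e$ of nonadjacent pairs in $X\times Y$ is at most $2\alpha\nu\Delta$. These facts are clear if the limit is reached. Hence
\[
b=(p+q)\Delta-2pq+2\bar e\le1.01u\Delta .
\]

For each $i$, form at least $0.9\Delta$ disjoint \emph{couples} $\{x_iy,xy_i\}$ of inner edges, where $x$ and $y$ lie in none of the $\nu$ pairs, $x\not\sim x_i$ and $y\not\sim y_i$. Each couple is a semistrong matching with heads $x_i,y_i$. The block has $D-(u-\nu)\Delta/2-b/2$ inner edges. If each couple and each other inner edge gets its own color, then the number of unused nonzero colors is at least
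\begin{equation}\label{spare}
b/2+(u-2)\Delta/2+0.4\nu\Delta .
\end{equation}

A vertex of the block is \emph{tame} if it lies in none of the $\nu$ pairs and meets at most $\sqrt\beta\Delta$ external edges. All but $O(\sqrt\beta\Delta/\alpha)$ vertices are tame.

An edge is \emph{dominant} for the block if its ends together have more than $(1-\alpha/2)\Delta$ neighbors in one side and it has no end in the other side. One end then has at least $\Delta/3$ neighbors in the first side, and the other has at least $\alpha\Delta/2$. So there are $O(u^2/\alpha)$ dominant edges.

\medskip
\noindent{\bf Critical blocks.} Let $(X,Y)$ be critical. No external edge meets $X$, and each $y\in Y$ meets exactly one, say $yz(y)$. Since $G$ has no $K^-$, each vertex outside $X$ has at least two non-neighbors in $Y$.

If some vertex outside $X$ has at least $\Delta/3$ neighbors in $Y$, choose one and call it the \emph{hub} $h$. It is a busy outer vertex. Let $Y'=Y\setminus N(h)$. Exactly $|Y'|$ edges $ht$ do not meet the block. Give each of them a \emph{companion}, which is an inner edge $xy$ with $y\in Y'$ and $z(y)\ne t$. We take the companions distinct, with at most two at each $y$.

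To do so, order the values of $z$ on $Y'$ cyclically. If $t$ is one of these values, use a vertex with the next value. For the other edges use distinct vertices. This fails only if $z$ has a single value $t$ on $Y'$ and $t\sim h$. In that case we call the block and the edge $ht$ \emph{exceptional}, and $ht$ gets no companion.

An edge has at most six companions in all. They are always colored and uncolored together with it and receive its color. Their heads are in $X$, so they and the edge form a semistrong matching.

\medskip
\noindent{\bf Samples.} Call the side $Y$ of a critical block and the side $X$ of a square block \emph{thin}. Each vertex $y$ of a thin side meets exactly one external edge $yz(y)$.

\begin{claim}\label{sample}
We can choose a sample $R$ in each thin side so that the sets $Z=z(R)$ have the following properties.
\begin{itemize}
\item[(i)] Each $R$ has size at most $2\Delta^{0.1}$, and each vertex lies in at most $2\Delta^{0.1}$ sets $Z$. There are at most $2u\Delta^{0.1}$ incidences between the vertices of an ordinary block and the sets $Z$.
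\item[(ii)] No sampled vertex lies in a set $Z$.
\item[(iii)] If $C$ has at most $400$ vertices and $z(y)\notin C$ for at least $\alpha\Delta/4$ vertices $y$ of a thin side, then at least $\alpha\Delta^{0.1}/8$ of these are sampled.
\end{itemize}
\end{claim}
\begin{proof}
Select the vertices of thin sides independently with probability $\Delta^{-0.9}$. Then drop both ends of every bridge whose two ends are selected. In (iii) it suffices to consider sets $C$ of neighbors of the side. By Chernoff bounds, each requirement fails with probability at most $\exp(-\Delta^{0.05})$. Each depends on $\Delta^{O(1)}$ others, so the local lemma applies.
\end{proof}

\subsection{Steps and reservations}

Ordinary blocks will be \emph{finished} one at a time, and some colors will be \emph{discarded} for each. A nonzero color is \emph{live} for an unfinished ordinary block if it is not discarded and occurs on no edge meeting the block. For a live color $c$, a vertex of the block is \emph{$c$-blocked} if it has a neighbor covered by an edge of color $c$ that is not dominant for the block. There are at most $b\Delta$ pairs of a live color and a vertex that it blocks.

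Edges are colored in \emph{steps}. A step gives one color $c$ to one of the following:
\begin{itemize}
\item an edge, its companions, and at most one further inner edge, which has tame ends or lies in a critical block;
\item at most 200 edges, none of which meets a busy vertex.
\end{itemize}
Consider a block that the step does not meet. If it is ordinary, the non-dominant edges of the step have at most $(1-\alpha/3)\Delta$ neighbors in each side. If it is critical, the step has at most $3\Delta/4$ neighbors in $Y$, unless it contains the exceptional edge. The reason is that every other edge at the hub meets the block or has a companion in it.

Some vertices will be \emph{reserved} for some colors. Unless stated otherwise, a step must satisfy four rules.
\begin{itemize}
\item[(L1)] No edge of the step is close to an edge already colored $c$.
\item[(L2)] No block met by the step meets an edge already colored $c$.
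\item[(L3)] No vertex of the step is adjacent to a vertex reserved for $c$.
\item[(L4)] No set $Z$ met by the step meets an edge already colored $c$.
\end{itemize}
By Claim~\ref{sample}(i), (L4) excludes $O(\Delta^{1.2})$ colors. In Stage 5 certain tails, called \emph{exposed}, will be exempt from the rules. Apart from these, the vertices of a set $Z$ covered by one color always come from a single step.

We maintain the following invariant for each side of each unfinished ordinary block and each live color $c$.
\begin{quote}
If at least $\alpha\Delta/10$ vertices of the side are $c$-blocked, then one tame vertex of the side is reserved for $c$, and it is $c$-blocked by nothing except possibly exposed tails. Otherwise none is reserved. Each vertex is reserved for at most $70u/\alpha^2\le\sqrt\beta\Delta$ colors.
\end{quote}
A reservation is released when it is no longer required. When a step makes a side reach the threshold, at least $\alpha\Delta/6$ of its tame vertices are still not $c$-blocked. We reserve one of these with the fewest reservations. At most $10b/\alpha$ colors need a reservation on the side at any time, so the stated bound holds. Rule (L3) protects the reserved vertex afterwards.

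We also need to color external edges with few colors. A \emph{bundle} of an ordinary block is a semistrong matching of at most 100 external edges with heads in one side of the block. We require its tails to be all outer, all in $X$-sides, or all in $Y$-sides of blocks.

\begin{claim}\label{bundles}
The external edges of an ordinary block that meet no busy vertex, or any subset of them, can be split into at most $b/100+O(\alpha u\Delta)$ bundles.
\end{claim}
\begin{proof}
Give each edge a head in the block. A vertex of $Y$ with $j$ non-neighbors in $X$ meets $p+j$ external edges, and similarly for $X$. So the vertices meeting more than $2u$ external edges meet at most $4\bar e$ of them in total. Since $b\ge0$, the formula for $b$ gives $\nu\le2u$, and hence $4\bar e=O(\alpha u\Delta)$. Edges with such heads form bundles on their own.

Sort the other edges by the side of the head and the type of the tail. Within a group, two edges conflict if they share a vertex or the head of one is adjacent to an end of the other. A head has at most $2u$ neighbors outside the opposite side, and a tail has at most $10\alpha\Delta$ neighbors in the side of the heads. So each edge has $O(\alpha u\Delta)$ conflicts. Color the conflict graph greedily and cut its classes into pieces of size at most 100.
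\end{proof}

\subsection{The coloring}

The bridges with both ends in critical blocks form an induced matching. Give them color 0.

\medskip
\noindent{\bf Stage 1: a partial coloring of $E'$.} Join two edges of $E'$ in $\Gamma$ if, taken with their companions, they meet a common set $Z$. Also join them if a companion of one is close to the other or to one of its companions. Then $\Gamma$ has maximum degree $O(\Delta^{1.2})$. Apply Lemma~\ref{partial}, with $\mathcal S$ consisting of the stars and the sets of external edges of ordinary blocks. Color the companions too, and regard each colored edge with its companions as a step.

For each ordinary block, discard the colors that occur on its external edges or block at least $\alpha\Delta/10$ vertices of a side. There are $O(\lambda\eta u\Delta/\alpha)$ of them. The invariant now holds with no reservations. Split the nonzero colors not used in this stage into a set $P_0$ of size $\lceil\Delta^{3/2}\rceil$ and a set $P_1$ with
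\[
|P_1|\ge(1-\eta+\varepsilon\eta)D-2\Delta^{3/2}.
\]

\noindent{\bf Stage 2: edges from ordinary blocks to non-busy outer vertices.} Split the uncolored ones into bundles by Claim~\ref{bundles}, and color each bundle in one step from $P_1$. Every vertex meets at most $10\alpha\Delta$ edges of this stage, so the rules exclude only $O(\alpha D)$ colors of $P_1$.

\medskip
\noindent{\bf Stage 3: outer edges.} Color the remaining outer edges from $P_1$ by the procedure of Lemma~\ref{exchange}. For an uncolored edge $e$ we seek a color that occurs on no edge of $F(e)$ and at most one edge $f\in T(e)$. We also require that the color occurs on no companion close to $e$, and on no Stage 2 edge whose head is adjacent to $e$. These conditions replace (L1) for $e$ itself. All other rules apply.

If $f$ is outer and is now close to two edges of its color, we uncolor it. If $f$ is a Stage 2 edge, it keeps its head and stays colored. The classes remain semistrong, and the procedure terminates as before, provided that a color is always available.

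Let $d$ count the edges from the ends of $e$ to blocks. A vertex of a block meets at most $\alpha\Delta$ edges of $E'$. So the number of colors of $P_1$ that occur on $E'\cap F(e)$, or twice on $E'\cap T(e)$, is at most
\[
(1-\eta+\varepsilon\eta/2)D-\tfrac12(1-\eta-\alpha)d\Delta .
\]
The other conditions exclude at most $(\alpha+\sqrt\beta)d\Delta+O(\Delta^{1.2})$ colors. Hence a color of $P_1$ is available.

\medskip
\noindent{\bf Stage 4: the other edges from blocks to outer vertices.} Let $yz$ be such an uncolored edge, with $z$ outer. Either $y$ lies in a critical block, or $z$ is busy. We color $yz$ with head $z$. In the same step we color an uncolored inner edge $xy'$ of the block of $y$, with head $y'$ in the side of $y$. We need $y'\ne y$, $y'\not\sim y$, and $x,y'\not\sim z$. We also take $xy'$ not to be a companion, nor close to a companion of $yz$.

In an ordinary block, we omit $xy'$ if $yz$ is dominant. Otherwise there are at least $\alpha\Delta/3$ tame choices for $y'$, and then for $x$. We take vertices used least often, so each is used $O(u/\alpha)$ times.

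In a critical block there are at least two choices for $y'$. There are at least $\Delta/4$ if $yz$ has companions, because then $z$ has at least $\Delta/3$ neighbors in another block. We again take a vertex used least often. Thus, throughout this stage, a block vertex with an outer neighbor meets at most $2\Delta/3$ colored edges.

Let $d$ be the number of neighbors of $z$ in blocks. First treat all edges with $d<\Delta^{0.4}$, using $P_0$. These meet critical blocks, and the rules exclude only $O(\Delta^{1.4})$ colors of $P_0$.

For the remaining edges use any nonzero color. At most $D-d\Delta/3$ colored edges meet $N(z)$, and at most $d\sqrt\beta\Delta$ colors are reserved there. This leaves at least $d\Delta/4$ colors. If the block is critical, the rules exclude $O(\Delta^{1.2})$ more, while $d\ge\Delta^{0.4}$. If it is ordinary, they exclude at most $\alpha D+O(\sqrt\beta D)$ more, while $d\ge10\alpha\Delta$. So a color is always available.

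\medskip
\noindent{\bf Stage 5: finishing the ordinary blocks.} Take these blocks in any order, and let $(X,Y)$ be the current one.

\smallskip
\emph{Bridges.} Consider its uncolored bridges whose other end lies in this block, in a finished block, or in a critical block. Split them into bundles and color each bundle in one step. For each critical block containing a tail, add to the step one uncolored inner edge of that block. Its head is chosen in the thin side, adjacent to no other vertex of the step. This restriction excludes only $O(\alpha\Delta)$ vertices.

We allow one exception to (L1) and (L2). In a finished block containing a tail, the color may already occur on one inner edge colored by the final application of Hall's theorem below. We require that no other edge meeting that block has this color. We also require that this inner edge neither meets the step nor is joined to it by an external edge. Such an edge was close to no edge of its color. The tails lie in one side of its block, so it still has a head after the step.

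As shown below, only $O(\sqrt\beta D)$ colors occur on other edges meeting a finished block. So $O(\alpha D)$ colors are excluded, and the step is possible.

\smallskip
\emph{Discarding colors.} Release the reservations of the block, but remember the reserved vertices. Discard the colors of dominant edges. For a live color $c$, call a vertex \emph{$c$-clear} if it is not $c$-blocked and (L3) and (L4) allow $c$ there.

Discard $c$ if at least $\alpha\Delta/10$ vertices are neither $c$-blocked nor $c$-clear. By the invariant and Claim~\ref{sample}(i), there are at most $b\sqrt\beta\Delta+4u\Delta^{1.2}$ such pairs of a color and a vertex. So this discards $O(\sqrt\beta u\Delta/\alpha)$ colors.

Call a side \emph{closed} for $c$ if fewer than $\alpha\Delta$ of its vertices are not $c$-blocked. If the block is not square, discard the colors for which both sides are closed. There are at most $\min\{b_X,b_Y\}/(1-2\alpha)\le b/2+O(\alpha u\Delta)$ of these.

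If the block is square, instead discard $c$ if at least $\alpha\Delta^{0.1}/16$ sampled vertices $x$ have $z(x)$ reserved for $c$ or an exposed tail of color $c$. A vertex plays these roles for at most $\sqrt\beta\Delta$ colors, so this discards $O(\sqrt\beta\Delta/\alpha)$ colors. For each color still live, apply Claim~\ref{sample}(ii) and (iii) to the step of that color meeting $Z$, or to $C=\emptyset$ if there is none. We find at least $\alpha\Delta^{0.1}/16$ sampled vertices of $X$ that are $c$-clear.

We now count the nonzero colors that are neither live nor already on an inner edge. Apart from those discarded because both sides are closed, there are at most $b/100+O(\alpha u\Delta)<u\Delta/10$. If $u\ge3$ or $\nu\ge1$, then \eqref{spare} is at least $b/2+u\Delta/6$. Otherwise \eqref{spare} is at least $\Delta-1$. In that case the block is square or $\min\{b_X,b_Y\}=0$, so no color was discarded because both sides are closed. In every case, there are enough live colors to give one to each couple and each other uncolored inner edge.

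\smallskip
\emph{Inner edges.} Call a live color \emph{rigid} if it blocks at least $\alpha\Delta/10$ vertices of some side. There are at most $10b/\alpha$ rigid colors. We put each on an edge with tame ends, which therefore lies in no couple.

First suppose exactly one side is closed for $c$. Use the vertex reserved for $c$ in that side as an exposed tail. For the head, there are at least $\alpha\Delta/2$ tame $c$-clear vertices joined to it by an uncolored edge. Take one used least often, so that each vertex is used $O(u/\alpha^2)$ times.

Next suppose both sides are closed, so that the block is square. Use the reserved vertex of $Y$ as an exposed tail, and a $c$-clear sampled vertex as the head. The tail meets only $O(\alpha^{-2})$ colored edges, so a suitable edge is uncolored.

In both cases the only previously covered neighbors of the new edge in color $c$ are exposed tails adjacent to its tail. So the class stays semistrong. Each other rigid color has at least $\alpha^2D/2$ inner edges with tame clear ends, and we place these colors greedily.

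Each vertex is clear for all but $O(\alpha D)$ live colors. We can therefore give the couples distinct colors that are clear at all four of their vertices. The rigid colors, the couples, the external edges and the inner edges of Stage 4 account for $O(\sqrt\beta D)$ colors.

At least $0.9D$ inner edges remain, and at least as many live colors. Say that an edge accepts a color if both ends are clear for it. Each edge accepts all but $O(\alpha D)$ of these colors, and each of these colors is accepted by all but $O(\alpha D)$ of the edges. Hall's theorem gives the edges distinct acceptable colors. The block is now finished.

\medskip
\noindent{\bf Stage 6: the critical blocks.} Only inner edges of critical blocks remain. Take these blocks in any order, and let $(X,Y)$ be the current one. At most $2\Delta$ of its inner edges are colored, all differently. Every nonzero color on one of its external edges already occurs on an inner edge. The same holds for the color of every non-exceptional edge at its hub.

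Let $C$ be the set of nonzero colors not yet on its inner edges. The block has $D-\Delta$ inner edges, so $|C|$ equals the number of uncolored ones. If the block is exceptional, replace the color of the exceptional edge by 0 in $C$. In that case $z$ takes just two values on $Y$. Each has at least two neighbors in $Y$, so neither lies in a critical block or meets color 0.

We give the remaining inner edges heads in $X$. Say that $y\in Y$ \emph{admits} $c\in C$ if $z(y)$ is not covered by color $c$, or is covered as an exposed tail or as a tail from this stage. Coloring an inner edge at such a vertex $y$ with $c$ keeps the class semistrong.

Each $y$ admits all but at most $\Delta$ colors of $C$. Each $c\in C$ is admitted by at least ten vertices. This is clear for $c=0$. For $c\ne0$, at most one step of Stages 1--5 covers a vertex of $Z$ with $c$ other than as an exposed tail. That step has at most $3\Delta/4$ neighbors in $Y$, so Claim~\ref{sample}(iii) applies.

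Let $C'\subseteq C$ be nonempty, and let $Y''$ be the set of vertices admitting a color of $C'$. If $Y''=Y$, then $Y''$ meets $|C|\ge|C'|$ uncolored edges. Otherwise $|C'|\le\Delta$, while $Y''$ meets at least $10(\Delta-1)-2\Delta$ uncolored edges. By Hall's theorem, the colors of $C$ can be assigned to the uncolored inner edges.

All edges of $G$ are now colored, and every class is a semistrong matching. This proves Theorem~\ref{reduced}, and hence Theorem~\ref{main}. \qed

\section{Summary}\label{sec:summary}

For large $\Delta$, the largest semistrong chromatic index of a connected graph with maximum degree $\Delta$, other than $K_{\Delta,\Delta}$, is exactly $\Delta^2-\Delta+1$. This settles Problem~\ref{prob}. Our proof needs $\Delta$ to be very large and gives nothing new for small degrees. Remark 1 suggests the following question.

\begin{problem}
Does Theorem~\ref{main} hold with $\Delta_0=7$?
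\end{problem}

The colorings of Lin and Lin are also $(0,1)$-relaxed strong, meaning that each edge shares its color with at most one edge at distance 2. Ours need not be, since a tail may be adjacent to many other tails. We therefore do not address their conjecture on the $(0,1)$-relaxed strong chromatic index.

\end{document}
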